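\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathbf x}
\newcommand{\tb}{\mathsf t}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Capelli identity for vector bundles]{The Capelli identity and Radon transform for vector bundles over Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the Capelli-type operators $C_{s,l}$ on a Grassmannian is known for functions and line bundles. We compute the action of these operators, and of the quadratic Capelli operators $D_{\lambda,s}$, on every vector bundle associated with the tautological bundle. On each multiplicity space $C_{s,l}$ is conjugate to a product of two classical Capelli operators. Its eigenvalues obey a product formula exactly when the bundle is irreducible under the unitary group, and in general they cannot be expressed by radicals. On exterior powers we find the eigenvalues of all $D_{\lambda,s}$ by a tableau formula extending that of Okounkov. We also invert the Radon transform of trace-free tensor fields.
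\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be one of $\R,\C,\HH$, put $d=\dim_\R\F$ and $\theta=d/2$, and fix $1\le r\le n$. We write $G=GL_r(\F)$, $K=U_r(\F)$, $K_n=U_n(\F)$, and
\[
W=Mat_{n\times r}(\F),\qquad X=\{x\in W:\operatorname{rank}x=r\},\qquad Y=X/G .
\]
Thus $Y$ is the Grassmannian of $r$-planes in $\F^n$. Put
\[
\Psi(x)=\det(x^\dagger x),\qquad L=\partial(\Psi),\qquad C_{s,l}=\Psi^{s+l}L^l\Psi^{-s},
\]
where $\partial$ turns polynomials into differential operators by means of the inner product $\operatorname{Re}\tr(x^\dagger x')$. Let $\rho_j=d(n/2-j+1)-1$ and
\begin{equation}\label{csl}
c_{s,l}(\zeta,w)=\prod_{i=0}^{l-1}\prod_{j=1}^r\big[(2s+2i-\rho_1-w_j)^2-\zeta_j^2\big].
\end{equation}
For $n\ge 2r$, Sahi and Zhang \cite{SZ} proved that $C_{s,l}$ acts by $c_{s,l}(a+\rho,0)$ on the $K_n$-type of $C^\infty(Y)$ with restricted highest weight $a$. They also treated line bundles, where $w=(p,\dots,p)$. The real case is due to Sahi \cite{Sa}, who answered a question of Howe and Lee \cite{HL}. Sahi and Salmasian \cite{SS} then introduced operators $D_{\lambda,s}$, indexed by partitions, with $C_{s,l}$ a multiple of $D_{(l^r),s}$. They showed that the eigenvalues of $D_{\lambda,s}$ on functions are Okounkov's interpolation polynomials \cite{Ok}.

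All these operators commute with $K_n\times G$ on $X$. Hence for every irreducible rational representation $(\tau,E)$ of $G$ they act on the space of sections
\[
C^\infty(Y,\tau)=\{f\in C^\infty(X,E): f(xg)=\tau(g^\dagger)f(x)\}.
\]
In this paper we compute that action. The new difficulty is that $K_n$-types occur with multiplicity, so that the answer is a matrix.

The theory of harmonic polynomials attaches to each $K_n$-type $V_\mu$ an irreducible representation $(\pi,F_\mu)$ of $G$. The multiplicity space of $V_\mu$ in $C^\infty(Y,\tau)$ embeds in
\[
M_\mu=\Hom_K(F_\mu,E),
\]
and equals $M_\mu$ if $n\ge2r$ (Lemma \ref{mult}). Now $M_\mu$ is the space of $K$-fixed vectors of two different representations of $G$ on $\Hom(F_\mu,E)$:
\[
\Pi^+(g)T=\tau(g)T\pi(g^\dagger),\qquad \Pi^-(g)T=\tau(g)T\pi(g^{-1}).
\]
This gives two orthogonal decompositions $M_\mu=\bigoplus_\m M^\pm_\m$, where $M^\pm_\m$ is the part lying in the constituents of $\Pi^\pm$ of restricted highest weight $2\m$. Let $\mathsf C^\pm_l(u)$ act on $M_\m^\pm$ by $b_l(u+\m)$, where
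\[
b_l(\x)=\prod_{i=0}^{l-1}\prod_{j=1}^r\big(x_j-i+\theta(r-j)\big)
\]
is the eigenvalue in the classical Capelli identity. Let $\mathsf G(s)$ act on $M^+_\m$ by Gindikin's gamma function $\Gamma_\Omega(\theta n-s+\m)$, and put $\delta=\theta(n-r+1)-1$.

\begin{theorem}\label{A}
For all $1\le r\le n$, all $\tau$ and all $\mu$, the operator $C_{s,l}$ acts on the multiplicity space of $V_\mu$ by
\[
4^{rl}\,\mathsf G(s)^{-1}\,\mathsf C^+_l(\delta-s)\,\mathsf C_l^-(-s)\,\mathsf G(s).
\]
\end{theorem}

This is an identity of rational functions of $s$. For $n\ge 2r$ it gives the characteristic polynomial of $C_{s,l}$ for every $s$. In particular the determinant is an explicit product of linear factors. We deduce it from Theorem \ref{main}, which gives the action of every $D_{\lambda,s}$.

We next decide when the individual eigenvalues have a product formula. The \emph{basic} representations $\tau$, the labels $\mu$ (highest weights of $F_\mu$), and two vectors $a,\epsilon\in\Z^r$ attached to $\mu$ are as follows.
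\[
\begin{array}{|c|c|c|c|c|}\hline
\F&\text{basic }\tau&\mu&a_j&\epsilon_j\\ \hline
\R&\Lambda^k\C^r&(\mu_1,\dots,\mu_r)&\mu_j&\mu_j\bmod 2\in\{0,1\}\\
\C&\text{holomorphic}&(\mu^+,\mu^-)&\mu_j^++\mu_j^-&\mu_j^+-\mu_j^-\\
\HH&S^k\C^{2r}&(\mu_1,\dots,\mu_{2r})&\mu_{2j-1}+\mu_{2j}&\mu_{2j-1}-\mu_{2j}\\ \hline
\end{array}
\]
Let $\nu(g)=\det(g^\dagger g)$ and $\tau^\vee(g)=\tau(g^\dagger)^{-1}$. We call $\tau$ \emph{small} if it is $\tau_0\otimes\nu^p$ or $\tau_0^\vee\otimes\nu^p$, with $\tau_0$ basic and $p\in\Z$. In these two cases we put $w=2p+\epsilon$ and $w=2p-\epsilon$, respectively. We always put $\zeta=a+\rho$.

\begin{theorem}\label{B}
\textup{(a)} If $\tau$ is small, then $C_{s,l}$ acts on the $V_\mu$-isotypic component of $C^\infty(Y,\tau)$ by the scalar $c_{s,l}(\zeta,w)$.

\textup{(b)} For $n\ge2r$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\tau$ is small;
\item[(ii)] $\tau|_K$ is irreducible;
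\item[(iii)] every $C_{s,l}$ is a scalar on every isotypic component;
\item[(iv)] the eigenvalues of $C_{s,1}$ on every isotypic component are polynomials in $s$.
\end{enumerate}
\end{theorem}

For $\F=\C$, part (a) covers the bundles defined by all irreducible representations of $U(r)$, although multiplicities occur. Example \ref{ex} shows that for other $\tau$ there need not even be a formula by radicals.

For a box $\square$ in row $i$ and column $j$ of a partition $\lambda$, put $c(\square)=j-1-\theta(i-1)$, and let $H_\lambda=\prod_\square(\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+1)$. Let $P_\lambda=\sum_\tb\psi_\tb x^\tb$ be the tableau expansion of the monic Jack polynomial with parameter $1/\theta$ \cite[VI.10]{Ma}. Here $\tb$ runs over semistandard tableaux of shape $\lambda$ with entries at most $r$.

\begin{theorem}\label{C}
Let $\tau$ be small, and suppose $w$ is a permutation of its restricted highest weight. Reorder the pairs $(\zeta_j,w_j)$ so that $w_1\ge\dots\ge w_r$. Then $D_{\lambda,s}$ acts on the $V_\mu$-isotypic component by
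\[
\frac1{H_\lambda}\sum_\tb\psi_\tb\prod_{\square\in\lambda}\Big[\big(2s+2c(\square)-\rho_{\tb(\square)}-w_{\tb(\square)}\big)^2-\zeta_{\tb(\square)}^2\Big].
\]
\end{theorem}

The hypothesis holds for every $\mu$ that occurs if $\tau$ is an exterior power $\Lambda^k\C^r$ ($\F=\R,\C$) or $\C^{2r}$ ($\F=\HH$), twisted by any rational character. For $w=0$ the sum is Okounkov's combinatorial formula, so we obtain a new proof of the theorem of \cite{SS}. For nonrectangular $\lambda$ and the remaining $w$, the action is given by Theorem \ref{main} and Proposition \ref{HC}, but we have not reduced it to a tableau sum.

Our last result concerns the Radon transform $R$ from $r$-planes to $r'$-planes and its dual $R'$. They act on tensor fields as explained in Section \ref{radon}.

\begin{theorem}\label{D}
Suppose $r\le r'\le n-r$ and $l=\theta(r'-r)\in\Z$, and put $\beta=\theta(n-r')$. For every smooth trace-free tensor field $f$ along the tautological bundle,
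\[
C_{\beta,l}R'Rf=c\,f,\qquad
c=(-4)^{rl}\frac{\Gamma_\Omega(\theta(n-r))\,\Gamma_\Omega(\theta r')}{\Gamma_\Omega(\theta(n-r'))\,\Gamma_\Omega(\theta r)} .
\]
\end{theorem}

For functions this is the inversion formula of \cite{SZ}, and of Rubin \cite{Ru2} when $\F=\R$; see also \cite{Ru3}.

We mention some further related work. Under Howe duality the $D_{\lambda,0}$ correspond to Shimura operators, whose scalar spectrum was found in \cite{SZ2}. Van Haastrecht, Zhang and Zhao \cite{HZZ} classified the bundles on Hermitian symmetric spaces with a commutative algebra of invariant differential operators, and raised the eigenvalue problem for them. Small representations also appear in Nakahama's computation of norms in holomorphic discrete series \cite{Na}. There they play the role of our $F_\mu$ rather than of $\tau$. For the cosine transform on line bundles see \cite{HO}.

Section \ref{prelim} collects the background, and Section \ref{capelli} proves the general identity. Sections \ref{irr} and \ref{red} treat small bundles and the converse in Theorem \ref{B}. Section \ref{radon} is devoted to the Radon transform.

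The earlier proofs characterize a scalar eigenvalue by its zeros. We instead pair sections with a harmonic polynomial times a Gaussian. The Hecke--Bochner identity, used in this setting since Herz \cite{He}, then moves the problem to the cone of positive matrices. There multiplication operators are governed by $\Pi^+$ and constant coefficient operators by $\Pi^-$. The tableau formula comes from an orthogonal expansion of the power functions of the cone. The proof of Theorem \ref{D} uses no spectral information. It adapts the Fourier proof of the Fuglede formula on matrix space, for which see \cite{Ru1}.

\section{Matrix spaces and vector bundles}\label{prelim}

\subsection{The symmetric cone}
Let $A$ be the Jordan algebra of Hermitian $r\times r$ matrices over $\F$, with identity $e$, determinant $\det$ and inner product $(y,z)=\operatorname{Re}\tr(yz)$. Let $\Omega$ be its positive cone and put $Q(x)=x^\dagger x$. We set
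\[
\kappa=\dim A/r=1+\theta(r-1),\qquad\text{so that}\qquad\delta=\theta n-\kappa.
\]
Scalars added to vectors are added to each coordinate. For a triangular matrix $t$ with positive diagonal we write $t^\x=\prod t_{jj}^{x_j}$. The power function is defined by $\Delta_\x(tt^\dagger)=t^{2\x}$ for $t$ lower triangular.

For decreasing $\m\in\Z^r$, let $\cP_\m$ be the span of the $G$-translates of $\Delta_\m$. These spaces are irreducible and pairwise inequivalent, and their sum is $\cP(A)[\det^{-1}]$. We use the following facts from \cite[Chs.~VII, XI, XVI]{FK}; for the first see also \cite{KS}. If $p\in\cP_\m$ and $\operatorname{Re}u$ is large, then
\begin{gather}
\det(\partial)^l\Delta_\x=b_l(\x)\Delta_{\x-l},\qquad
\det(\partial)^l({\det}^u p)=b_l(u+\m)\,{\det}^{u-l}p,\label{cayley}\\
\int_\Omega e^{-(q,z)}p(q)\det(q)^{u-\kappa}dq=\Gamma_\Omega(u+\m)\det(z)^{-u}p(z^{-1}).\label{laplace}
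\end{gather}
Here $\Gamma_\Omega(\x)$ is a constant times $\prod_j\Gamma(x_j-\theta(j-1))$, and (\ref{cayley}) holds for all $u$. Moreover
\begin{equation}\label{push}
\int_W\phi(Q(x))\,dx=c_0\int_\Omega\phi(q)\det(q)^{\delta}dq,\qquad c_0>0,
\end{equation}
and $d(xg)=\nu(g)^{\theta n}dx$.

The polynomial ring $\cP(A)$ is the sum of the $\cP_\lambda$, over partitions $\lambda$ with at most $r$ parts. This sum is orthogonal for the Fischer product $\langle p,q\rangle=p(\partial)\bar q(0)$. Choose a real orthonormal basis $p_i$ of $\cP_\lambda$ and put $Z_\lambda(y,z)=\sum_ip_i(y)p_i(z)$. Then
\begin{equation}\label{zonal}
Z_\lambda(gyg^\dagger,z)=Z_\lambda(y,g^\dagger zg),\qquad Z_\lambda(z,e)=P_\lambda(z)/H_\lambda,
\end{equation}
where $P_\lambda$ is evaluated at the eigenvalues of $z$ (\cite[Ch.~XI]{FK}, \cite[VI.10]{Ma}).

\subsection{Invariant differential operators}
The operators of \cite{SS} are
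\[
D_{\lambda,s}=\Psi^s\Big(\sum_i(p_i\circ Q)\,\partial(p_i\circ Q)\Big)\Psi^{-s}.
\]
They commute with $K_n\times G$ and depend polynomially on $s$. Since $P_{(l^r)}=\det^l$, we have $C_{s,l}=H_{(l^r)}D_{(l^r),s}$.

A representation of $G$ is \emph{rational} if it extends holomorphically to the complexification, which is $GL_r(\C)$, $GL_r(\C)^2$ or $GL_{2r}(\C)$. We give it an inner product with $\tau(g)^*=\tau(g^\dagger)$. Every irreducible finite-dimensional representation is a rational one times a complex power of $\nu$. Multiplication by $\Psi^p$ carries $D_{\lambda,s}$ on $C^\infty(Y,\tau)$ to $D_{\lambda,s+p}$ on $C^\infty(Y,\tau\otimes\nu^p)$, so nothing is lost by considering only rational $\tau$.

A vector has \emph{weight} $w$ if each positive diagonal matrix $t$ acts on it by $t^w$. We denote weight spaces by $E_w$. Let $K_0$ be the group of diagonal matrices in $K$, and $B$ the group of upper triangular matrices with positive diagonal. The half sum of the roots of $B$ is $\varrho$, where $\varrho_j=\theta(r+1-2j)$. Note that $\varrho+\delta=\rho$.

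\subsection{$K_n$-types}
A polynomial on $W$ is \emph{harmonic} if it is killed by $\partial(p\circ Q)$ whenever $p(0)=0$. Let $x_0\in X$ consist of the first $r$ columns of the identity matrix, and let $\mathrm{St}=K_nx_0$ be the Stiefel manifold. We recall the following from \cite{Ge,KV,Ho}.

The space $\mathcal H$ of harmonic polynomials generates $\cP(W)$ as a module over $\cP(A)\circ Q$. It is a multiplicity-free sum of irreducible $K_n\times G$-modules. The summands are spanned by the entries of homogeneous polynomial maps
\[
h=h_\mu:W\to\Hom(V_\mu,F_\mu),\qquad h(kxg)=\pi(g^\dagger)h(x)k^{-1}.
\]
The $V_\mu$ are distinct irreducible representations of $K_n$, and the $F_\mu$ are distinct irreducible polynomial representations of $G$. If $n\ge2r$, then all irreducible polynomial representations occur, and restriction of $\mathcal H$ to $\mathrm{St}$ is injective.

The highest weight space of $F_\mu$ has the weight $a$ given in the table. It is an irreducible representation $\sigma$ of $K_0$, whose $j$-th factor is $\operatorname{sgn}^{\epsilon_j}$, $z^{\epsilon_j}$ or $S^{\epsilon_j}\C^2$ according as $\F=\R,\C,\HH$.

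We identify the multiplicity space of $V_\mu$ with
\[
\mathcal M_\mu=\{f\in C^\infty(X,\Hom(V_\mu,E)): f(kxg)=\tau(g^\dagger)f(x)k^{-1}\}.
\]
For $T\in M_\mu$ we define functions on $\Omega$ by $T^\pm(gg^\dagger)=\Pi^\pm(g)T$. The entries of $T^\pm$ lie in $\cP_\m$ exactly when $T\in M^\pm_\m$. For the inner product $\langle T,S\rangle=\tr TS^*$ we have $\Pi^\pm(g)^*=\Pi^\pm(g^\dagger)$.

\begin{lemma}\label{mult}
Every $K_n$-type of $C^\infty(Y,\tau)$ is some $V_\mu$. Every $f\in\mathcal M_\mu$ has entries in $\cP(W)[\Psi^{-1}]$. The map $\iota f=f(x_0)h(x_0)^*$ is an injection $\mathcal M_\mu\to M_\mu$, it is bijective if $n\ge2r$, and $fh^*=(\iota f)^+\circ Q$.
\end{lemma}

\begin{proof}
A section is determined by its restriction to $\mathrm{St}$. Since $Q=e$ there, the restrictions of harmonic polynomials are dense in $C(\mathrm{St})$. This proves the first claim. By Schur's lemma it also shows that $f=Th$ on $\mathrm{St}$ for some $T\in\Hom(F_\mu,E)$. Averaging over $K$, we may take $T\in M_\mu$. Then $f=(T^-\circ Q)h$ on $X$, and conversely this formula defines an element of $\mathcal M_\mu$ for each $T\in M_\mu$.

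The function $fh^*$ is $K_n$-invariant, and it transforms by $\Pi^+(g)$ under $x\mapsto xg^\dagger$. Hence $\iota f\in M_\mu$ and $fh^*=(\iota f)^+\circ Q$. If $\iota f=0$, then $ff^*=fh^*T^*=0$ on $\mathrm{St}$, so $f=0$. If $n\ge2r$, no nonzero harmonic polynomial vanishes on $\mathrm{St}$, so $h(x_0)$ is surjective. Then $T\mapsto\iota f=Th(x_0)h(x_0)^*$ is a bijection of $M_\mu$.
\end{proof}

\section{The Capelli identity for vector bundles}\label{capelli}

We write $\partial_1,\partial_2$ for differentiation in $z_1,z_2\in\Omega$. Define an operator $\mathsf D_\lambda(s)$ on $M_\mu$ by
\begin{equation}\label{defD}
\langle\mathsf D_\lambda(s)T,S\rangle=4^{|\lambda|}Z_\lambda(\partial_1,\partial_2)
\Big[\det(z_1)^{\delta-s}\det(z_2)^{-s}\big\langle T^-(z_2),S^+(z_1)\big\rangle\Big]_{z_1=z_2=e}.
\end{equation}

\begin{theorem}\label{main}
On $\mathcal M_\mu$ we have $\iota\,D_{\lambda,s}=\mathsf G(s)^{-1}\mathsf D_\lambda(s)\,\mathsf G(s)\,\iota$.
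\end{theorem}

\begin{proof}
Up to a scalar factor, $\mathsf G(s)$ is rational in $s$. So we may assume that $s$ is a sufficiently negative integer. Then for $f\in\mathcal M_\mu$ the function $\phi=\Psi^{-s}f$ is a polynomial. Put
\[
\gamma_z(x)=h(x)^*e^{-(Q(x),z)}\quad(z\in\Omega),\qquad J(\psi)=\int_W\psi\,\gamma_e\,dx .
\]
By Lemma \ref{mult}, (\ref{push}) and (\ref{laplace}), we have $J(\Psi^{-s}f)=c_0\mathsf G(s)\iota f$. Call this element $T$. We must show that $J(\Psi^{-s}D_{\lambda,s}f)=\mathsf D_\lambda(s)T$.

\emph{Step 1: the derivatives.} The substitution $x\mapsto xg^\dagger$, with $gg^\dagger=z$, gives
\[
\int_W\phi\,\gamma_{z^{-1}}dx=\det(z)^{\theta n-s}\,T^+(z).
\]
Put $\tilde\gamma_z=\det(z)^{-\theta n}\gamma_{z^{-1}}\pi(z^{-1})$. Since $T^+(z)\pi(z^{-1})=T^-(z)$, we obtain
\begin{equation}\label{minus}
\int_W\phi\,\tilde\gamma_z\,dx=\det(z)^{-s}\,T^-(z).
\end{equation}
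The entries of $h^*$ are homogeneous and harmonic. By the Hecke--Bochner identity there is therefore a constant $c_1\neq0$ with
\[
\int_W\gamma_z(\xi)e^{2i\langle x,\xi\rangle}d\xi=c_1\tilde\gamma_z(x)
\]
for $z=e$. The substitution $\xi\mapsto\xi g^{-1}$ extends this to $z=gg^\dagger$. Differentiating under the integral gives
\[
\partial(p_i\circ Q)\tilde\gamma_z=4^{|\lambda|}p_i(\partial_z)\tilde\gamma_z .
\]
Put $\psi_i=\partial(p_i\circ Q)\phi$. As $\tilde\gamma_e=\gamma_e$, integration by parts and (\ref{minus}) give
\begin{equation}\label{step1}
J(\psi_i)=4^{|\lambda|}\,p_i(\partial)\big[{\det}^{-s}\,T^-\big](e).
\end{equation}

\emph{Step 2: the multiplications.} Put $F_i(z)=\int\psi_i\gamma_z\,dx$. Then $F_i(e)=J(\psi_i)$, and
\[
J(\Psi^{-s}D_{\lambda,s}f)=\sum_ip_i(-\partial)F_i(e).
\]
Fix $S\in M_\mu$ and put $U={\det}^{\delta-s}S^+$. We claim that
\begin{equation}\label{green}
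\sum_i\langle p_i(-\partial)F_i,U\rangle=\sum_i\langle F_i,p_i(\partial)U\rangle\quad\text{on }\Omega.
\end{equation}
Evaluating (\ref{green}) at $e$ and inserting (\ref{step1}) gives (\ref{defD}), so the claim implies the theorem.

Let $k=|\lambda|$. The polynomial $\mathbf F(z;y)=\sum_ip_i(y)F_i(z)$ in $y\in A$ is given, in orthonormal coordinates, by a symmetric tensor $\mathbf F^{i_1\dots i_k}(z)$. The right side of (\ref{green}) minus the left side is the divergence of the vector field
\[
v^i=\sum_{j=0}^{k-1}(-1)^j\big\langle\partial_{i_1}\cdots\partial_{i_j}\mathbf F^{i\,i_1\dots i_{k-1}},\ \partial_{i_{j+1}}\cdots\partial_{i_{k-1}}U\big\rangle ,
\]
where repeated indices are summed. For $g\in G$ let $\ell z=(g^\dagger)^{-1}zg^{-1}$. The contragredient of $\ell$ is $y\mapsto gyg^\dagger$. By (\ref{zonal}), the function $\psi(x;y)=\sum_ip_i(y)\psi_i(x)$ satisfies $\psi(xg^\dagger;gyg^\dagger)=\nu(g)^{-s}\tau(g)\psi(x;y)$. Hence
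\begin{align*}
\mathbf F(\ell z;gyg^\dagger)&=\nu(g)^{\theta n-s}\,\Pi^+(g)\,\mathbf F(z;y),\\
U(\ell z)&=\nu(g)^{s-\delta}\,\Pi^+(g^\dagger)^{-1}U(z).
\end{align*}
It follows that $v(\ell z)=\nu(g)^\kappa\ell v(z)$. In particular $v(e)$ is fixed by $K$, so it is a multiple of $e$. Thus $v(z)$ is a constant multiple of $\det(z)^{-\kappa}z$. This field has divergence $(\dim A-r\kappa)\det(z)^{-\kappa}=0$, which proves (\ref{green}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\lambda=(l^r)$ we have $H_\lambda Z_\lambda(\partial_1,\partial_2)=\det(\partial_1)^l\det(\partial_2)^l$. By (\ref{cayley}) and (\ref{defD}),
\[
H_\lambda\mathsf D_\lambda(s)=4^{rl}\mathsf C^+_l(\delta-s)\mathsf C^-_l(-s).\qedhere
\]
\end{proof}

We now put $\mathsf D_\lambda(s)$ in the form of a matrix-valued Harish-Chandra image. For the general theory of such images see \cite{Le,HZZ}. Write $z_i=u_iu_i^\dagger$ with $u_i\in B$, and define
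\begin{equation}\label{eta}
\eta_{\lambda,s}(\zeta)=4^{|\lambda|}Z_\lambda(\partial_1,\partial_2)
\Big[u_1^{\rho+\zeta-2s}\,u_2^{\rho-\zeta-2s}\,\tau(u_1^\dagger u_2)\Big]_{z_1=z_2=e}.
\end{equation}
This endomorphism of $E$ is polynomial in $s$ and $\zeta$. It commutes with $K_0$, since conjugation by $K_0$ preserves $B$, the diagonal entries, and $Z_\lambda$.

\begin{proposition}\label{HC}
Restriction to the highest weight space embeds $M_\mu$ in $\Hom_{K_0}(\sigma,E)$. Under this embedding $\mathsf D_\lambda(s)$ is left multiplication by $\eta_{\lambda,s}(\zeta)$, where $\zeta=a+\rho$. If $(\sigma',\zeta')$ is obtained from $(\sigma,\zeta)$ by a simultaneous permutation of coordinates, then $\mathsf D_\lambda(s)$ is a subquotient of $\eta_{\lambda,s}(\zeta')$ acting on $\Hom_{K_0}(\sigma',E)$.
\end{proposition}

\begin{proof}
Write $z_i=g_ig_i^\dagger$. For a Harish-Chandra module $\mathcal Y$ of $G$, consider the following operator on $(E\otimes\mathcal Y)^K$:
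\[
4^{|\lambda|}Z_\lambda(\partial_1,\partial_2)\Big[\det(z_1)^{\delta-s}\det(z_2)^{-s}\!\int_K\tau\big((g_1k)^\dagger g_2\big)\otimes\mathcal Y\big((g_1k)^{-1}g_2\big)dk\Big]_{z_1=z_2=e}.
\]
It is the action of a fixed element of $\End E\otimes U(\mathfrak g)$, followed by averaging over $K$. So it is compatible with subquotients. For $\mathcal Y=F_\mu^*$ it is $\mathsf D_\lambda(s)$, because
\[
\langle T^-(z_2),S^+(z_1)\rangle=\langle\tau(g_1^\dagger g_2)T\pi(g_2^{-1}g_1),S\rangle .
\]

Let $I(\sigma,a)$ be the principal series of $\sigma^*$-valued functions with $\varphi(gmu)=u^a\varphi(g)\circ\sigma(m)$ for $m\in K_0$, $u\in B$. Matrix coefficients embed $F_\mu^*$ in $I(\sigma,a)$. The space $(E\otimes I(\sigma,a))^K$ consists of the $\Hom(\sigma,E)$-valued functions of this kind with $\varphi(kg)=\tau(k)\varphi(g)$. Evaluation at $1$ identifies it with $\Hom_{K_0}(\sigma,E)$.

Write $g_1k=k'u_1$ and $g_2=k'u_2k''$, with $k',k''\in K$ and $u_i\in B$. Then $u_iu_i^\dagger=k'^{-1}z_ik'$, and the Jacobian of the Iwasawa decomposition is $dk=u_1^{2\varrho}dk'$. Hence
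\[
\int_K\tau\big((g_1k)^\dagger g_2\big)\varphi(g_2^{-1}g_1k)\,dk
=\int_Ku_1^{a+2\varrho}u_2^{-a}\,\tau(u_1^\dagger u_2)\varphi(1)\,dk'.
\]
Since $Z_\lambda$ is $K$-invariant, the integration over $k'$ has no effect once $Z_\lambda(\partial_1,\partial_2)$ is applied at $(e,e)$. As $\det z_i=u_i^{2}$ and $\varrho+\delta=\rho$, our operator is $\eta_{\lambda,s}(a+\rho)$. This computation is valid for all $\sigma$ and all $a\in\C^r$.

Finally, the composition factors of $I(\sigma,a)$ do not change when $\sigma$ and $a+\varrho=\zeta-\delta$ are permuted simultaneously. This is the theorem of Bruhat and Harish-Chandra \cite[\S4.1]{Vo}. So $F_\mu^*$ is a subquotient of each permuted principal series.
\end{proof}

\section{Irreducible bundles}\label{irr}

In this section $\tau$ is small. Let $E^\sigma$ be the $\sigma$-isotypic subspace of $E$ for $K_0$. Then
\begin{equation}\label{pure}
E^\sigma\subset E_w ,
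\end{equation}
with $w$ as in the introduction. For basic $\tau$ one sees this on a weight basis: a vector of weight $\epsilon$ has the $K_0$-type labelled by $\epsilon$. Passing to $\tau^\vee$ preserves $K_0$-types and negates weights, and twisting by $\nu^p$ adds $2p$ to the weights.

\begin{proof}[Proof of Theorem \ref{B}(a)]
For $\lambda=(l^r)$ the variables in (\ref{eta}) separate. Writing $z=uu^\dagger$, we get
\[
H_\lambda\eta_{\lambda,s}(\zeta)=4^{rl}\det(\partial)^l\big[u^{\rho+\zeta-2s}\tau(u^\dagger)\big](e)\cdot\det(\partial)^l\big[u^{\rho-\zeta-2s}\tau(u)\big](e).
\]
Each factor commutes with $K_0$, so it preserves $E^\sigma$. The compressions of $\tau(u)$ and $\tau(u^\dagger)$ to $E_w$ are both equal to the scalar $u^w$. By (\ref{pure}), the two factors therefore act on $E^\sigma$ by $\det(\partial)^l[u^{\rho\pm\zeta+w-2s}](e)$.

Reversing the order of the coordinates in (\ref{cayley}) gives
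\[
\det(\partial)^l[u^{2\x}](e)=\prod_{i=0}^{l-1}\prod_{j=1}^r\big(x_j-i+\theta(j-1)\big).
\]
Since $\rho_j+d(j-1)=\rho_1$, the product is $c_{s,l}(\zeta,w)$. Now apply Proposition \ref{HC} and Theorem \ref{main}.
\end{proof}

For general $\lambda$ we need the Taylor expansion of
\[
\Phi_\x(z)=\Delta_\x\big((e-z)^{-1}\big).
\]
Note that $\Phi_\x(z)=u^{-2\x}$ if $e-z=uu^\dagger$ with $u\in B$. For constant $\x$ the next lemma reduces to the binomial formula of Faraut and Kor\'anyi \cite[Ch.~XII]{FK}.

\begin{lemma}\label{GT}
There are mutually orthogonal real polynomials $\chi_\tb\in\cP_\lambda$, indexed by the semistandard tableaux $\tb$ of shape $\lambda$ with entries at most $r$, such that $\|\chi_\tb\|^2=\psi_\tb/H_\lambda$ and, for all $\x\in\C^r$,
\[
\Phi_\x=\sum_\lambda\sum_\tb\ \prod_{\square\in\lambda}\big(x_{\tb(\square)}+c(\square)\big)\,\chi_\tb .
\]
\end{lemma}

\begin{proof}
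Let $\pr_\lambda$ be the projection onto $\cP_\lambda$. Let $\mathsf P_u$ act on $\cP_\lambda$ by
\[
(u)_\lambda=\Gamma_\Omega(u+\lambda)/\Gamma_\Omega(u)=\prod_{\square\in\lambda}(u+c(\square)).
\]
For every formal power series $F$ we have the Kummer-type identity
\begin{equation}\label{kummer}
\det(e-z)^{-u}\,(\mathsf P_uF)\big(z(e-z)^{-1}\big)=\mathsf P_u(e^{\tr}F)(z).
\end{equation}
It suffices to check this for $F$ a polynomial, $u$ large and $z\in\Omega$ small. In that case evaluate $\int_\Omega e^{-(q,z^{-1}-e)}F(q)\det(q)^{u-\kappa}dq$ by (\ref{laplace}), once directly and once after expanding $e^{\tr q}F(q)$.

For generic $u$, take $F=\mathsf P_u^{-1}[\Delta_{\x-u}(e+z)]$. Then (\ref{kummer}) says $\Phi_\x=\mathsf P_u(e^{\tr}F)$. Let $A_j\subset A$ be the upper left $j\times j$ corner, so that $\cP_\lambda(A_j)\subset\cP_\lambda(A)$. If $u=x_r$, then $F$ depends only on the corner $z'\in A_{r-1}$. The same identity in rank $r-1$ gives $\Phi_{\x'}=\mathsf P_u(e^{\tr z'}F)$, where $\x'=(x_1,\dots,x_{r-1})$. Therefore
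\[
\Phi_\x=\mathsf P_{x_r}\big(e^{z_{rr}}\,\mathsf P_{x_r}^{-1}\Phi_{\x'}\big).
\]
For a sequence of partitions $\tb=(\lambda^1,\dots,\lambda^r)$, where $\lambda^j$ has at most $j$ parts, put $\lambda^0=\emptyset$ and
\[
\chi_\tb=\pr_{\lambda^r}e^{z_{rr}}\cdots\pr_{\lambda^2}e^{z_{22}}\pr_{\lambda^1}e^{z_{11}}.
\]
By induction, for generic $\x$,
\begin{equation}\label{chain}
\Phi_\x=\sum_\tb\ \prod_{j=1}^r\frac{(x_j)_{\lambda^j}}{(x_j)_{\lambda^{j-1}}}\ \chi_\tb .
\end{equation}

The corner subgroup $GL_j(\F)$ commutes with all $\pr_\lambda$ and fixes $z_{ii}$ for $i>j$. So $\chi_\tb$ lies in its isotypic component of type $\cP_{\lambda^j}(A_j)$. This group is stable under adjoints, hence the $\chi_\tb$ are mutually orthogonal. Their sum is $e^{\tr}$, and so
\[
\|\chi_\tb\|^2=\langle\chi_\tb,e^{\tr}\rangle=\chi_\tb(e).
\]

Put $\lambda=\lambda^r$, $\xi=\lambda^{r-1}$ and $\tb'=(\lambda^1,\dots,\lambda^{r-1})$. By (\ref{zonal}),
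\[
H_\lambda\chi_\tb(e)=\langle e^{z_{rr}}\chi_{\tb'},P_\lambda\rangle .
\]
The first argument depends only on $z'$ and $z_{rr}$, so we may restrict $P_\lambda$ to block diagonal matrices. There the branching rule \cite[VI.7, VI.10]{Ma} reads
\[
P_\lambda=\sum_{\xi'}\psi_{\lambda/\xi'}P_{\xi'}(z')\,z_{rr}^{|\lambda|-|\xi'|},
\]
where $\psi_{\lambda/\xi'}=0$ unless $\lambda/\xi'$ is a horizontal strip. Using (\ref{zonal}) in rank $r-1$, we find $H_\lambda\|\chi_\tb\|^2=\psi_{\lambda/\xi}H_\xi\|\chi_{\tb'}\|^2$. Thus $\chi_\tb=0$ unless $\tb$ is the sequence of shapes of a semistandard tableau, and then $\|\chi_\tb\|^2=\psi_\tb/H_\lambda$. Now (\ref{chain}) is the asserted expansion. It holds for all $\x$ because both sides have polynomial coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{HC} we may permute $\sigma$, $\zeta$ and $w$ simultaneously, and this preserves (\ref{pure}). So assume that $w$ is the highest weight. Then every $u\in B$ acts on $E_w$ by $u^w$, and the compression of $\tau(u_1^\dagger u_2)$ to $E_w$ is $u_1^wu_2^w$. Since $\eta_{\lambda,s}(\zeta)$ preserves $E^\sigma$, it acts there by the scalar
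\[
4^{|\lambda|}\sum_i\big(p_i(\partial)\Phi_{\x^+}\big)(0)\,\big(p_i(\partial)\Phi_{\x^-}\big)(0),\qquad 2\x^\pm=2s-\rho-w\pm\zeta .
\]
By Lemma \ref{GT} this equals
\[
\frac{4^{|\lambda|}}{H_\lambda}\sum_\tb\psi_\tb\prod_{\square\in\lambda}\big(x^+_{\tb(\square)}+c(\square)\big)\big(x^-_{\tb(\square)}+c(\square)\big),
\]
which is the stated formula. Theorem \ref{main} completes the proof.
\end{proof}

\section{Reducible bundles}\label{red}

Assume $n\ge2r$. We consider the operator $\omega=\sum_id\tau(X_i)^2$, where $X_i$ is an orthonormal basis of $A\subset\mathfrak g$. It is Hermitian and commutes with $K$.

\begin{lemma}\label{scalar}
If $\omega$ is a scalar, then $\tau$ is small.
\end{lemma}

\begin{proof}
For $r=1$ every $\tau$ is small, so let $r\ge2$. Decompose $\omega$ under conjugation by positive diagonal matrices. Its component of weight $(2,0,\dots,0,-2)$ must vanish, that is,
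\[
\sum_qd\tau(qE_{1r})^2=0,
\]
where $q$ runs over an orthonormal basis of $\F$. Let $(\tau_j)$ denote the highest weight for the complexified group.

If $\F=\R$, then $d\tau(E_{1r})^2=0$, so $\tau_1-\tau_r\le1$. Thus $\tau$ is an exterior power times a power of $\det$, and it is small.

If $\F=\C$, write $\tau=\tau'\otimes\overline{\tau''}$ with $\tau',\tau''$ holomorphic. The relation says $d\tau'(E_{1r})\otimes\overline{d\tau''(E_{1r})}=0$. So one factor is one-dimensional, and $\tau$ is small.

If $\F=\HH$, put $i=2r-1$ and $j=2r$. The relation says that $E_{1i}E_{2j}-E_{1j}E_{2i}\in U(\mathfrak{gl}_{2r})$ acts by zero. Applying $\operatorname{ad}E_{j2}\operatorname{ad}E_{i1}$, we see that the same is true of
\[
(E_{11}-E_{ii})(E_{22}-E_{jj})+E_{i2}E_{2i}-E_{ij}E_{ji}-E_{12}E_{21}+E_{1j}E_{j1}.
\]
On the highest weight vector this gives $(\tau_1-\tau_i)(\tau_2-\tau_j)+(\tau_2-\tau_i)=0$. Both terms are nonnegative, so $\tau_1=\tau_{2r-1}$ or $\tau_2=\tau_{2r}$. Thus $\tau$ is a symmetric power or its dual, times a power of $\nu$.
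\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
It is classical that basic representations remain irreducible under $K$, so (i) implies (ii). The converse follows from Schur's lemma and Lemma \ref{scalar}. Part (a) shows that (i) implies (iii), and (iii) implies (iv). We assume (iv) and show that $\omega$ is a scalar. We may suppose that $r\ge2$ and, after a twist by a power of $\nu$, that $\tau$ is polynomial.

For each integer $k\geq0$ take $F_\mu=\tau\otimes\nu^k$, so that $M_\mu=\End_KE$. Write $\mathsf C^\pm$ for the operators $\mathsf C^\pm_1$ belonging to $k=0$. By Theorem \ref{A}, the operator $4^{-r}C_{s,1}$ has the same characteristic polynomial as
\[
\mathsf C^+(u)\mathsf C^-(v),\qquad u=\delta-s+k,\quad v=-s-k .
\]
By (iv), on each line $u-v=\delta+2k$ its eigenvalues are polynomials in $v$. They are monic, because $v^{-2r}\mathsf C^+(u)\mathsf C^-(v)\to1$ along the line. They divide $\det\mathsf C^+(u)\det\mathsf C^-(v)$. So they have the form $\alpha_i(u)\beta_i(v)$, where $\alpha_i$ and $\beta_i$ are monic divisors of $\det\mathsf C^+$ and $\det\mathsf C^-$.

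There are only finitely many choices of these divisors, so one choice works for infinitely many $k$. By Zariski density, the eigenvalues of $\mathsf C^+(u)\mathsf C^-(v)$ are $\alpha_i(u)\beta_i(v)$ for all $u,v$. Letting one variable tend to infinity shows that $\alpha_i$ and $\beta_i$ have degree $r$.

The positive scalars in $G$ act by a character in each of $\Pi^\pm$, so $\sum_jm_j$ is constant in each decomposition. After translating $u$ and $v$ we therefore have
\[
\mathsf C^\pm(u)=u^r+\mathsf B^\pm u^{r-2}+\cdots,
\]
with $\mathsf B^\pm$ Hermitian. Put $u=(\varepsilon x)^{-1}$ and $v=(\varepsilon y)^{-1}$. Then
\[
(uv)^{-r}\mathsf C^+(u)\mathsf C^-(v)=1+\varepsilon^2(x^2\mathsf B^++y^2\mathsf B^-)+O(\varepsilon^3).
\]
Comparing this with the expansion of $(uv)^{-r}\alpha_i(u)\beta_i(v)$, we see that the eigenvalues of $x^2\mathsf B^++y^2\mathsf B^-$ are linear forms in $x^2,y^2$. By a theorem of Motzkin and Taussky \cite{MT}, Hermitian matrices with this property commute.

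Up to an additive constant, $\mathsf B^\pm$ acts on $M^\pm_\m$ by $-\frac12\sum_j(m_j+\theta(r-j))^2$. On the same space the Casimir operator $\sum_id\Pi^\pm(X_i)^2$ acts by $4\sum_jm_j(m_j+\varrho_j)$. So $\mathsf B^\pm$ is $-\frac18$ times this Casimir operator, plus a constant. Writing $X_i$ for $d\tau(X_i)$, the two Casimir operators are
\[
T\mapsto\omega T+T\omega\pm2\Theta(T),\qquad\Theta(T)=\sum_iX_iTX_i .
\]
Since they commute, $\Theta$ commutes with $T\mapsto\omega T+T\omega$. Taking $T=1$ gives $\Theta(\omega)=\omega^2$. Hence
\[
\sum_i\big\|[X_i,\omega]\big\|^2=2\tr\omega^3-2\tr\big(\omega\,\Theta(\omega)\big)=0 .
\]
So $\omega$ commutes with $\exp A$ as well as with $K$, and it is a scalar. Lemma \ref{scalar} now gives (i).
\end{proof}

\begin{example}\label{ex}
Let $\F=\R$, $r=2$, $n\ge4$, $\tau=S^{2j}\C^2$ and $\mu=(2j+2k,2k)$. By Theorem \ref{A}, $C_{s,1}$ has the characteristic polynomial of
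\[
(\alpha_+-J_+)(\alpha_--J_-),\qquad\alpha_\pm=p_\pm(p_\pm+1),
\]
where $p_+=n-3+2j+2k-2s$ and $p_-=-2k-2s$. Here $J_\pm$ is the Casimir operator of $SL_2$ in $\Pi^\pm$, acting on $M^\pm_\m$ by $(m_1-m_2)(m_1-m_2+1)$.

The space $M_\mu=\End_{O(2)}E$ has a basis of isotypic projections, indexed by $m=0,\dots,j$. In this basis the usual spin matrices give
\[
J_\pm=2j(j+1)-2\mathsf N\pm2\mathsf H,\qquad\mathsf N=\operatorname{diag}(m^2).
\]
The matrix $\mathsf H$ is tridiagonal with zero diagonal. The product $\mathsf H_{m,m+1}\mathsf H_{m+1,m}$ equals $\frac14(j-m)^2(j+m+1)^2$ for $m>0$, and twice this for $m=0$. For $j=1$ the eigenvalues of $C_{s,1}$ are
\[
\alpha_+\alpha_--3\alpha_+-3\alpha_-+2\pm\sqrt{(3\alpha_++3\alpha_--2)^2-32\alpha_+\alpha_-}\,.
\]

For $j=4$ the four products are $200,81,49,16$. Consider the quintic $\det(x-\mathsf N-t\mathsf H)$ over $\mathbb Q(t^2)$. At $t^2=-1$ it factors modulo $7$ into irreducibles as
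\[
(x^2+3x+6)(x^3+2x^2+5x+5).
\]
At $t=\infty$ it becomes, after rescaling, $x(x^4-346x^2+14296)$, and the quartic is irreducible over $\mathbb Q$. So its Galois group is transitive and contains a transposition, and therefore equals $S_5$.

Up to scaling and an additive constant, $\mathsf N+t\mathsf H$ is the limit of our matrix as $\alpha_\pm\to\infty$ with fixed ratio. Hence the Galois group of the characteristic polynomial over $\mathbb Q(\alpha_+,\alpha_-)$ is not solvable. The field $\mathbb Q(s,k)$ is a biquadratic extension of $\mathbb Q(\alpha_+,\alpha_-)$. Thus for $\tau=S^8\C^2$ the eigenvalues of $C_{s,1}$ cannot be expressed by radicals over $\mathbb Q(s,k)$.
\end{example}

\section{The Radon transform of tensor fields}\label{radon}

A \emph{tensor field} of order $k$ assigns to each $y\in Y$ an $\R$-multilinear map $f_y:y^k\to\C$. We regard it as the function
\[
f(x)(v_1,\dots,v_k)=f_{\operatorname{col}x}(xv_1,\dots,xv_k),\qquad x\in X,\ v_i\in\F^r,
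\]
where $\operatorname{col}x$ is the column space of $x$. It is thus a section of a sum of bundles of the kind considered above. We call $f$ \emph{trace-free} if, in every pair of arguments,
\[
\sum_\varepsilon f_y(\dots,\varepsilon,\dots,\varepsilon q,\dots)=0\qquad(q\in\F),
\]
where $\varepsilon$ runs over a real orthonormal basis of $y$. By Weyl's construction, every irreducible representation of $K$ occurs in trace-free tensors.

Let $P_y$ be the orthogonal projection onto $y$, and let $y'$ denote an $r'$-plane. Using invariant probability measures, define
\[
Rf(y')=\int_{y\subset y'}(f_y\circ P_y)|_{y'}\,dy,\qquad R'F(y)=\int_{y'\supset y}F(y')|_y\,dy' .
\]

We need the Blaschke--Petkantschin formula. Let $r\le p\le m$, let $y'$ run over the $p$-planes in $\F^m$, and let $(y')^r$ be the space of $m\times r$ matrices with columns in $y'$. Then
\begin{equation}\label{BP}
\int\!\!\int_{(y')^r}\phi(x,y')\,dx\,dy'=b(m,p)\int\Psi(x)^{-\theta(m-p)}\!\int_{y'\supset\operatorname{col}x}\phi(x,y')\,dy'\,dx,
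\end{equation}
where $b(m,p)=\pi^{-r\theta(m-p)}\Gamma_\Omega(\theta m)/\Gamma_\Omega(\theta p)$. Indeed, both sides are measures on one homogeneous space of $U_m(\F)\times G$, with the same multiplier $\nu^{\theta p}$. The constant is found by taking $\phi=e^{-\tr Q(x)}$.

\begin{proof}[Proof of Theorem \ref{D}]
Fix $v_1,\dots,v_k$ and regard $f(x)$ and $R'Rf(x)$ as scalar functions. Put
\[
g_y(x)=f_y(P_yxv_1,\dots,P_yxv_k).
\]
Split $x=x_1+x_2$ with $x_1\in y^r$ and $x_2\in(y^\perp)^r$. Then $g_y$ depends only on $x_1$.

It is harmonic in $x_1$. To see this, apply $\partial((Q,b))$ with $b\in A$. The result is a sum of terms $\sum_\varepsilon f_y(\dots,\varepsilon q,\dots,\varepsilon q',\dots)$, and these vanish because $f$ is trace-free.

Let $\varphi\in C_c^\infty(X)$ and define
\[
\varphi_y(x_2)=\int_{y^r}g_y(x_1)\varphi(x_1+x_2)\,dx_1 .
\]
Let $L_\perp$ be the analogue of $L$ on $(y^\perp)^r$. Since $Q(x)=Q(x_1)+Q(x_2)$ and $g_y$ is harmonic, integration by parts gives
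\[
\int_{y^r}g_y\,L^l\varphi\,dx_1=L_\perp^l\varphi_y .
\]
We have $R'Rf(x)=\int_{y'\supset\operatorname{col}x}\int_{y\subset y'}g_y(x)\,dy\,dy'$. Apply (\ref{BP}) with $(m,p)=(n,r')$, and write $y'=y\oplus y''$, where $y''$ is an $(r'-r)$-plane in $y^\perp$. We obtain
\begin{equation}\label{rad1}
b(n,r')\int_X\Psi^{-\beta}(R'Rf)\,L^l\varphi\,dx=\int_Y\int_{y''}\int_{(y'')^r}L_\perp^l\varphi_y\,dx_2\,dy''\,dy .
\end{equation}

Take Fourier transforms on $(y^\perp)^r$, with kernel $e^{-2\pi i\langle x_2,\xi\rangle}$. The innermost integral is then the integral of $(-4\pi^2)^{rl}\Psi^l\widehat{\varphi_y}$ over the orthogonal complement of $(y'')^r$. The complement of $y''$ in $y^\perp$ has dimension $n-r'\ge r$. So (\ref{BP}) applies with $(m,p)=(n-r,n-r')$, and its weight $\Psi^{-l}$ cancels the factor $\Psi^l$. By Fourier inversion, the average over $y''$ equals
\[
(-4\pi^2)^{rl}\,b(n-r,n-r')\,\varphi_y(0).
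\]
Finally, (\ref{BP}) with $(m,p)=(n,r)$ gives
\[
\int_Y\varphi_y(0)\,dy=b(n,r)\int_X\Psi^{-\beta-l}f\varphi\,dx .
\]
Inserting these in (\ref{rad1}), we find $L^l(\Psi^{-\beta}R'Rf)=c\,\Psi^{-\beta-l}f$, with
\[
c=(-4\pi^2)^{rl}\,b(n-r,n-r')\,b(n,r)/b(n,r').
\]
The powers of $\pi$ cancel, leaving the stated constant.
\end{proof}

The basic polynomial representations are realized by trace-free tensors. They are the alternating forms for $\F=\R$, the conjugate-linear forms of a given symmetry type for $\F=\C$, and the symmetric complex forms on $\C^{2r}$ for $\F=\HH$. The operator $R'R$ preserves each of these bundles. By Theorems \ref{B} and \ref{D}, it acts on the $V_\mu$-isotypic component by
\[
c\,/\,c_{\beta,l}(a+\rho,\epsilon).
\]

\end{document}
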